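\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{mconstruction}[lemma]{Main Construction}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fb}{\mathbb{F}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Yc}{\mathcal{Y}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\eps}{\varepsilon}
\newcommand{\odd}{V_{\mathrm{odd}}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ind}{ind}
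\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Fr}{Fr}

\begin{document}
\title{Twisted hypertoric Hitchin systems, Jacobians\\ and Kirchhoff polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Groechenig and McBreen expressed the $p$-adic volumes of hypertoric Hitchin fibres through the Kirchhoff polynomial of a graph. We compute these volumes after twisting by an arbitrary Galois action on the graph, with no restriction on ramification. The answer is the Kirchhoff polynomial of the quotient graph times explicit factors. The same quantity governs the Tamagawa number of the Jacobian of any curve over a local field. We obtain a formula in terms of semistable reduction which holds up to a power of $p$ for every curve, and we determine that power for all curves with potentially ordinary reduction.
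\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Gamma=(V,E)$ be a finite connected graph, possibly with loops and multiple edges, whose edges have lengths $w_e>0$. Its Kirchhoff polynomial is the sum over spanning trees
$$\Psi(\Gamma,w)=\sum_{T}\prod_{e\notin T}w_e .$$
Let $F$ be a non-archimedean local field with normalised valuation $\nu$ and residue field $k$, of cardinality $q$ and characteristic $p$. The hypertoric Hitchin system of $\Gamma$ is due to Hausel--Proudfoot, and was constructed algebraically by Groechenig--McBreen \cite{GM}. Its fibre over $b\in(\m_F\setminus 0)^E$ is an abelian variety $A_b$, and \cite[Theorem 2]{GM} states that
\begin{equation}\label{eq:GM}
\vol(A_b(F))=(1-q^{-1})^{h^1(\Gamma)}\cdot\Psi(\Gamma,\nu(b))
\end{equation}
for Weil's measure on the N\'eron model. All of these fibres have split toric reduction. Our aim is to remove this restriction.

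Let $L/F$ be a finite Galois extension with group $G$ and inertia group $I$, and extend $\nu$ to $L$. For an element $y$ of a $G$-set, let $G_y$ be its stabiliser and $F_y=L^{G_y}$. We write $n_y=\eps_yf_y$ for the degree of $F_y/F$, where $\eps_y$ is the ramification index and $f_y$ the residue degree.

\begin{mconstruction}[Twisted fibres]\label{constr}
Let $G$ act on $\Gamma$, and let $b\in(\m_L\setminus 0)^E$ satisfy $g(b_e)=b_{ge}$ for all $g\in G$. Then the hypertoric Hitchin fibre over $b$ descends to an abelian variety $A_b$ over $F$.
\end{mconstruction}

An edge is \emph{reversed} if some element of $G$ maps it to itself with the opposite orientation. Cutting each reversed edge into two halves gives a graph $\Gamma'=(V',E')$ with lengths, again denoted by $w$. Set
$$\Kc(\Gamma,w)=\frac{\prod_{e\in E'/G}\eps_en_e}{\prod_{v\in V'/G}\eps_vn_v}\cdot\Psi\bigl(\Gamma'/G,(w_e/n_e)_e\bigr),
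\qquad
P(t)=(1-t)\frac{\prod_{e\in E'/G}(1-t^{f_e})}{\prod_{v\in V'/G}(1-t^{f_v})}.$$
Let $d=\gcd_{v\in V'}n_v$, and let $\odd\subset V'/G$ be the non-empty set of orbits with $n_v/d$ odd. The two orientations of a reversed edge $e$ define a quadratic extension of $F_e$. Let $\Sigma_b\subset V'/G$ consist of the orbits of midpoints of those $e$ for which $b_e$ is not a norm from this extension. Put
$$h_b=\begin{cases}|\Sigma_b|&\text{if }\odd\not\subset\Sigma_b,\\
|\Sigma_b|-1&\text{if }\odd\subset\Sigma_b\text{ and }|\odd|\text{ is odd},\\
|\Sigma_b|-2&\text{if }\odd\subset\Sigma_b\text{ and }|\odd|\text{ is even}.\end{cases}$$
In particular $h_b=0$ when no edge is reversed.

\begin{theorem}[Main theorem]\label{main}
For every $L/F$, every action of $G$ on $\Gamma$, and every $b$ as above,
$$\vol(A_b(F))=P(q^{-1})\cdot 2^{-h_b}\,d^2\cdot\Kc(\Gamma,\nu(b)).$$
\end{theorem}

The trivial action gives back \eqref{eq:GM}. The proof is in Section \ref{sec:vol}, where we also treat arbitrary integral hyperplane arrangements (Proposition \ref{prop:arr}).

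The smooth fibres of the classical Hitchin system are Jacobians, so one would like such a formula for the Jacobian $J$ of any smooth projective geometrically connected curve $C/F$. Its volume is the product of an Euler factor and the Tamagawa number $c(J)$. Choose $L$ and a semistable model $\Yc$ of $C_L$ to which the action of $G$ extends. After enlarging $L$ and blowing up, we may assume that the components $Y_v$ of the special fibre $Y$ are smooth and geometrically connected, that the nodes are rational, and that no edge of the dual graph $\Gamma$ is reversed. A node with equation $zz'=b_e$ is given the length $w_e=\nu(b_e)$.

Let $X_v$ be the normalisation of the image of $Y_v$ in $\Yc/G$. Let $N_v$ be the geometric degree of $Y_v\to X_v$ if $Y_v$ has positive genus, and the separable part of this degree otherwise. For a closed point $x\in Y_v$, let $r_x$ be the ramification index of $Y_v\to Y_v/G_v$ at $x$, and let $r'_x$ be its $p$-part. Set
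$$\rho_v=N_v^{-2}\prod_{x\in Y_v/G_v}r_xr'_x,\qquad
\iota(C)=\ind(C)\cdot\gcd\bigl(\ind(C),g(C)-1\bigr).$$
Here $\ind(C)$ is the gcd of the degrees of the closed points of $C$, so $\iota(C)=1$ if $C(F)\neq\emptyset$. Recall that a Galois cover is \emph{weakly ramified} if its second ramification groups are trivial.

\begin{theorem}[Jacobians]\label{jac}
For every $C$ there is an integer $a$ such that
$$c(J)=p^{a}\cdot\iota(C)\cdot\Kc(\Gamma,w)\cdot\prod_{v\in V/G}\rho_v .$$
Assume that one of the following holds:
\begin{enumerate}
\item[(i)] every component $Y_v$ is ordinary (rational components are allowed);
\item[(ii)] $Y_v\to X_v$ is separable and weakly ramified whenever $Y_v$ has positive genus.
\end{enumerate}
Then $a=0$ if $p$ is odd. If $p=2$, then $a=-s$, where $s$ is the count of non-split conics in Definition \ref{def:s}.
\end{theorem}

Condition (i) says that $J$ has potentially ordinary reduction, and it places no restriction on $L/F$. Condition (ii) includes all tame extensions. We do not give a closed formula for $a$ in the remaining cases. Example \ref{ex:sharp} shows that there $a$ can be non-zero for odd $p$, and that it is not in general determined by $L$, the index, and the special fibre with its Galois action.

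Tamagawa numbers of Jacobians can be computed from a \emph{regular} model by work of Raynaud, Lorenzini \cite{Lor90} and Bosch--Liu \cite{BL}. Srinivasan \cite{Sri} gave a spanning tree formula, and Dokchitser \cite{Dok} recently gave a product formula over any perfect residue field. See also \cite{Bet} for semistable hyperelliptic curves and \cite{MZ} for graphs of groups. The unramified case of Theorem \ref{main} and the tame case of Theorem \ref{jac} are within reach of these results. In the wild case, however, a regular model requires the resolution of wild quotient singularities. Lorenzini \cite{Lor14} determined the geometric component group for curves with a rational point that acquire good ordinary reduction over a Galois extension of degree $p$. Obus--Wewers \cite{OW} resolved the singularities coming from faithful weakly ramified actions of $p$-groups at smooth points, and Obus--Turchetti \cite{OT} studied regular models of potentially Mumford curves.

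Theorem \ref{jac} allows arbitrary Galois groups, nodes and non-faithful actions, and its proof describes no resolution explicitly. From \cite{OW}, which builds on \cite{BM}, we borrow the idea of transplanting a singularity to a model of the projective line. We then read off its contribution from the fact that a conic has trivial Jacobian.

\section{Twisted hypertoric Hitchin fibres}\label{sec:constr}

\subsection{Preliminaries on lattices}

Let $G$ act on $C_1=\Z^E$ by signed permutations, and let $\Lambda\subset C_1$ be a $G$-stable sublattice. This is the datum of an integral hyperplane arrangement with symmetry. For a graph we take $\Lambda=H_1(\Gamma,\Z)$.

Call $e\in E$ reversed if some element of $G$ sends its basis vector to its negative. Let $E_{\rm rev}$ be the set of reversed orbits and $\bar E$ the set of the other orbits. The signed orbit sums identify $C_1^G$ with $\Z^{\bar E}$, and Shapiro's lemma gives $H^1(G,C_1)=\Fb_2^{E_{\rm rev}}$. Put $\Lambda'=C_1/\Lambda$, and let $\partial\colon C_1^G\to\Lambda'^G$ be the projection. There is an exact sequence
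\begin{equation}\label{eq:W}
0\to\coker\partial\to H^1(G,\Lambda)\to W\to0,\qquad W=\ker\bigl(\Fb_2^{E_{\rm rev}}\to H^1(G,\Lambda')\bigr).
\end{equation}

\subsection{Descent}

Let $T$ be the $F$-torus with character lattice $\Lambda$, and let $b\in(\m_L\setminus0)^E$ be equivariant. The pairing
$$\Lambda\times\Lambda\to L^\times,\qquad(\gamma,\gamma')\mapsto\prod_{e\in E}b_e^{\gamma_e\gamma'_e}$$
is symmetric and equivariant, and its valuation is positive definite. It defines an equivariant embedding $\sigma_b\colon\Lambda\to T(L)$, and $T_L/\sigma_b(\Lambda)$ is a principally polarised abelian variety. For a graph, it is the hypertoric Hitchin fibre over $b$ \cite[\S3.4]{GM}.

The action of $G$ gives a descent datum on this projective variety. We obtain an abelian variety $A_b$ over $F$, uniformised by $T$, with an exact sequence of $G$-modules
\begin{equation}\label{eq:unif}
0\to\Lambda\to T(L)\to A_b(L)\to0 .
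\end{equation}
This is Construction \ref{constr}.

\section{Volume computation}\label{sec:vol}

\subsection{Volumes of uniformised abelian varieties}

If an abelian variety $A/F$ has N\'eron model $\mathcal A$, then
$$\vol(A(F))=c(A)\cdot|\mathcal A^0(k)|\,q^{-\dim A},\qquad c(A)=[A(F):\mathcal A^0(\Oo_F)].$$
Let $\mathcal T$ be the N\'eron lft-model of $T$, let $\Fr$ be the Frobenius, and put $P_\Lambda(t)=\det(1-t\Fr\mid\Lambda_\Q^I)$. We use the following results, which hold for arbitrary ramification.
\begin{enumerate}
\item[(a)] The uniformisation identifies the formal completions of $\mathcal T^0$ and $\mathcal A_b^0$ \cite[Theorem 2.3]{BX}.
\item[(b)] One has $|\mathcal T^0(k)|\,q^{-\dim T}=P_\Lambda(q^{-1})$ \cite[\S4]{Gro}.
\item[(c)] There is an isomorphism $T(F)/\mathcal T^0(\Oo_F)\simeq((\Lambda^\vee)_I)^{\Fr}$, functorial in $T$ and equal to $\nu$ for $\mathbb G_m$ \cite[\S7]{Kot}, \cite{HR}.
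\item[(d)] The cup product $H^1(G,\Lambda)\times H^1(G,T(L))\to H^2(G,L^\times)\subset\Q/\Z$ is perfect (Tate--Nakayama duality).
\end{enumerate}

Let $P^*$ be the value of $P_\Lambda(t)/(1-t)^{\operatorname{rk}\Lambda^G}$ at $t=1$. Let $\disc(\Lambda^G,w)$ be the discriminant of the form $\sum_ew_e\gamma_e\gamma'_e$ on $\Lambda^G$. Define $\Sigma_b\subset E_{\rm rev}$ by the norm condition of the introduction, and let $h$ be the rank of the bilinear form $\sum_{e\in\Sigma_b}x_ey_e$ on $W$.

\begin{proposition}\label{prop:vol}
We have
$$\vol(A_b(F))=\frac{P_\Lambda(q^{-1})}{P^*}\cdot2^{-h}\cdot|H^1(G,\Lambda)|^2\disc(\Lambda^G,\nu(b)).$$
\end{proposition}

\begin{proof}
Put $\Phi=(\Lambda^\vee)_I$. By (a), (b), (c) and the cohomology sequence of \eqref{eq:unif},
$$\vol(A_b(F))=P_\Lambda(q^{-1})\cdot[\Phi^{\Fr}:\Lambda^G]\cdot\bigl|\ker\bigl(H^1(G,\Lambda)\to H^1(G,T(L))\bigr)\bigr|.$$

We first compute the index. With $\Phi'=\Phi/\Phi^{\Fr}$, the snake lemma for $1-\Fr$ gives an exact sequence
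$$0\to\Phi'^{\Fr}\to\Phi^{\Fr}\to\Phi_{\Fr}\to\Phi'_{\Fr}\to0 .$$
The outer groups are finite, and $|\Phi'_{\Fr}|/|\Phi'^{\Fr}|=|\det(1-\Fr\mid\Phi'_\Q)|=P^*$. The torsion subgroup of $\Phi_{\Fr}=(\Lambda^\vee)_G$ is $\hat H^{-1}(G,\Lambda^\vee)$, which is dual to $H^1(G,\Lambda)$. Its torsion-free quotient is $\Hom(\Lambda^G,\Z)$. By the functoriality in (c), the map $\Lambda^G\to\Hom(\Lambda^G,\Z)$ is the valuation pairing, which is injective. Therefore
$$P^*\cdot[\Phi^{\Fr}:\Lambda^G]=[\Phi_{\Fr}:\Lambda^G]=|H^1(G,\Lambda)|\disc(\Lambda^G,\nu(b)).$$

By (d), the kernel above is the radical of the form $(x,y)\mapsto x\cup\sigma_b(y)$ on $H^1(G,\Lambda)$. This form is pulled back from the analogous form on $H^1(G,C_1)$, for which distinct orbits are orthogonal. Let $e$ be reversed, with quadratic extension $F_e^+/F_e$. The map induced by $\sigma_b$ on the corresponding summand is
$$\Z/2\to F_e^\times/\mathrm{Norm}\,(F_e^+)^\times,\qquad1\mapsto b_e .$$
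Both groups have order two. By (d) for the torus of this orbit, the form on the summand is non-zero exactly when $e\in\Sigma_b$. Hence the radical has order $2^{-h}|H^1(G,\Lambda)|$.
\end{proof}

\subsection{A determinantal formula}

Call $B\subset\bar E$ a \emph{basis} if $\partial$ maps it bijectively to a basis of $\Lambda'^G\otimes\Q$. Put $m(B)=[\Lambda'^G:\partial\Z^B]$.

\begin{proposition}\label{prop:arr}
For all invariant positive weights $w$,
$$|H^1(G,\Lambda)|^2\disc(\Lambda^G,w)=|W|^2\sum_{B}m(B)^2\prod_{e\in\bar E\setminus B}n_ew_e .$$
Together with Proposition \ref{prop:vol}, this computes $\vol(A_b(F))$ for every arrangement.
\end{proposition}

\begin{proof}
On $C_1^G=\Z^{\bar E}$ the form is diagonal with entries $n_ew_e$. Write a basis of $\Lambda^G=\ker\partial$ as a matrix with columns indexed by $\bar E$. Its maximal minor on the complement of $B$ vanishes unless $B$ is a basis. In that case its absolute value is
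$$[\Z^{\bar E}:\Lambda^G+\Z^B]=m(B)/|\coker\partial| .$$
Now apply the Cauchy--Binet formula and \eqref{eq:W}.
\end{proof}

\subsection{The volume polynomial of the quotient graph}

\begin{proof}[Proof of Theorem \ref{main}]
Subdivision changes neither the $G$-lattice $\Lambda=H_1(\Gamma,\Z)$ nor its length pairing. Taking $I$-invariants in the rational chain complex of $\Gamma'$ gives $P_\Lambda=P$, and hence $P^*=\prod f_e/\prod f_v$.

Apply Proposition \ref{prop:arr} to $\Gamma'$, which has no reversed edges. Here $\Lambda'$ is the group of $0$-chains of degree zero. Push-forward to $\Gamma'/G$ multiplies the orbit sum of a cell $y$ by $n_y$. So it embeds $\Lambda'^G$ in the degree zero chains of $\Gamma'/G$ with index $d^{-1}\prod n_v$. The bases are the spanning trees $B$ of $\Gamma'/G$, and the image of $\partial\Z^B$ has index $\prod_{e\in B}n_e$. Thus $m(B)=d\prod_{e\in B}n_e/\prod n_v$, and
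$$\frac{|H^1(G,\Lambda)|^2\disc(\Lambda^G,w)}{P^*}=d^2\,\frac{\prod n_e^2/f_e}{\prod n_v^2/f_v}\,\Psi\bigl(\Gamma'/G,(w_e/n_e)_e\bigr)=d^2\,\Kc(\Gamma,w).$$

It remains to show that $h=h_b$. For this we return to $\Gamma$, where $H^1(G,\Lambda')=\Z/d_0$ with $d_0=\gcd_{v\in V}n_v$. The class of a reversed orbit in $H^1(G,C_1)$ is represented by $g\mapsto(g-1)\frac12\sum e'$, where $e'$ runs through the orbit with any choice of orientations. The boundary of $\frac12\sum e'$ is the sum of the $n_e$ heads, minus an invariant chain. Hence the class maps to $n_e\in\Z/d_0$. Note that $d_0$ divides $2n_e$, the size of the orbit of an oriented edge. So $d$ is $d_0$ or $d_0/2$.

If $d=d_0$, then $W=\Fb_2^{E_{\rm rev}}$ and $h=|\Sigma_b|$. In this case $\odd$ contains a vertex of $\Gamma$, so $\odd\not\subset\Sigma_b$.

If $d=d_0/2$, then $\odd$ consists of midpoints, and $W$ is the hyperplane $\sum_{e\in\odd}x_e=0$. When $\odd\not\subset\Sigma_b$, it surjects onto $\Fb_2^{\Sigma_b}$, and $h=|\Sigma_b|$. Otherwise its image is the orthogonal complement of the indicator vector of $\odd$. This hyperplane is non-degenerate if $|\odd|$ is odd, and has a one-dimensional radical if $|\odd|$ is even.
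\end{proof}

\begin{example}
Let $\Gamma$ have two fixed vertices, joined by edges indexed by the embeddings of a separable extension $F'/F$ with invariants $\eps,f$. The volume is $\eps^2f(1-q^{-f})/(1-q^{-1})$ for all $b$, whether or not $F'/F$ is tame. If instead $\Gamma$ is a loop reversed by a ramified quadratic extension, the volume is $4$ when $b$ is a norm and $2$ otherwise. These are the Tamagawa numbers of ramified twists of the Tate curve.
\end{example}

\section{Jacobians}

We keep the notation of Theorem \ref{jac} and put $\Xc=\Yc/G$, a normal model of $C$. An unramified enlargement of $L$ changes none of the quantities in the formula. We use this freely to make finitely many points of $Y$ rational.

Let $H_v\subset I$ be the subgroup acting trivially on $Y_v$, and let $i_v$ be the inseparable degree of $Y_v\to X_v$. The geometric degree of this map is $\mu_v=[I\cap G_v:H_v]\,i_v$. At the generic point of $Y_v$, the map $\Yc\to\Xc$ has ramification index $|H_v|/i_v$. So $X_v$ has multiplicity $\eps_v\mu_v$ in $\Xc$, and its field of constants has degree $f_v$ over $k$. For a rational point $x\in Y_v$ we have $r_x=[I\cap G_x:H_v]$. A node carries one such index for each branch.

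\subsection{A product of local factors}

Let $y\in Y$ be a closed point, $S=\hat\Oo_{\Yc,y}$ and $R=S^{G_y}$. Choose a resolution of $R$, with exceptional curves $D_i$. Let $\delta(R)$ be the absolute value of the determinant of $(\deg\Oo(D_i)|_{D_j})_{i,j}$, each degree being taken over the field of constants of $D_j$. Blowing up a closed point does not change this number, so it depends only on $R$. It is $1$ if $R$ is regular.

\begin{definition}
For a point $y\in Y$, put
$$\theta_y=\begin{cases}\mu_v^{-2}&\text{if $y$ is the generic point of $Y_v$},\\
\delta(R)&\text{if $y$ is a smooth closed point},\\
\delta(R)/(\eps_ew_e)&\text{if $y$ is the node $e$},\end{cases}
\qquad\Theta(\Yc,G)=\prod_{y\in Y/G}\theta_y .$$
\end{definition}

Almost all factors are $1$. Each $\theta_y$ depends only on the $\Oo_L$-algebra $\hat\Oo_{\Yc,y}$ with its action of $G_y$, since $\eps_ew_e$ is the valuation of $b_e$ normalised for $F_e$. The next statement transfers the known formulae for regular models to $\Xc$.

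\begin{proposition}\label{prop:det}
We have $c(J)=\iota(C)\,\Kc(\Gamma,w)\,\Theta(\Yc,G)$.
\end{proposition}

\begin{proof}
Take a resolution of $\Xc$. Let $D_i$ be the components of its special fibre, with multiplicities $m_i$ and constant fields of degree $f_i$. Let $\alpha(D_i)=\sum_j(D_i\cdot D_j/f_j)D_j$ and $\beta(D_i)=m_if_i$. Put $d_1=\gcd(m_i)$ and $d_2=\gcd(m_if_i)$. Then $d_2=\ind(C)$ by \cite[Theorem 8.2]{GLL}, and \cite[Theorem 1.17]{BL} gives
$$c(J)=|\ker\beta/\im\alpha|\cdot\gcd(d_2,g(C)-1)/d_1 .$$
Let $D_0$ be a component of $\Xc$, and let $\alpha_0$ be the matrix of $\alpha$ without row and column $0$. Forgetting the $0$-th coordinate embeds $\ker\beta$ with index $m_0f_0/d_2$. The $\alpha(D_i)$ with $i\ne0$ span a subgroup of index $m_0/d_1$ in $\im\alpha$. Hence
$$c(J)=\iota(C)\,|\det\alpha_0|/(m_0^2f_0).$$

The components of $\Xc$ are $\Q$-Cartier, and their pull-backs are orthogonal to the exceptional curves. So the determinant splits into the product of the $\delta(R)$ and a determinant on $\Xc$. Let $\Delta_v$ be the component of $\Xc$ below $Y_v$, taken with its multiplicity. We obtain
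$$c(J)=\iota(C)\cdot\frac{\prod\delta(R)}{\prod_{v\in V/G}\mu_v^2\eps_vn_v}\cdot\bigl|\det(\Delta_u\cdot\Delta_v)_{u,v\ne0}\bigr|.$$
The pull-back of $\Delta_v$ to $\Yc$ is $|I|$ times the sum of the orbit of $Y_v$. The two branches at a node $e$ have intersection number $1/(|I|w_e)$ over $k_L$. By the projection formula, $\Delta_u\cdot\Delta_v=\sum_e n_e/w_e$ for $u\ne v$, the sum being over the edges of $\Gamma/G$ joining $u$ and $v$. The row sums vanish. By the matrix-tree theorem, the last determinant is therefore
$$\prod_{e\in E/G}(n_e/w_e)\cdot\Psi\bigl(\Gamma/G,(w_e/n_e)_e\bigr).$$
Finally, $\delta(R)\,n_e/w_e=\theta_e\eps_en_e$ at a node $e$.
\end{proof}

\subsection{The local factors away from $p$}

\begin{lemma}\label{lem:tame}
Let $y\in Y$ be a closed point.
\begin{enumerate}
\item[(a)] Up to a power of $p$, the factor $\theta_y$ is the product of the indices $r_y$ of the branches at $y$.
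\item[(b)] If $y\in Y_v$ is a smooth point of $Y$, with $i_v=1$ and $p\nmid r_y$, then $\theta_y=r_y$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $y$ is rational and $G=G_y$. We first compare $\delta(R)$ with the class group, as in \cite[\S14]{Lip}. Take a resolution $\tilde X$ of $R$ whose exceptional divisor $D$ has strict normal crossings. The map $\Pic\tilde X\to\Pic D$ is surjective with pro-$p$ kernel, and $\Cl(R)=\Pic\tilde X/\langle D_i\rangle$.

Over the completed maximal unramified extension, $S$ has finite class group. Taking norms shows that the class group of $R$ there has finite exponent. It has the points of the semi-abelian variety $\Pic^0(D_{\bar k})$ as a subquotient, so this variety is trivial. Thus the multidegree is injective on $\Pic D$. It is surjective because a curve over a finite field has a divisor of degree one over its field of constants. It follows that $\Cl(R)$ is an extension of a group of order $\delta(R)$ by a pro-$p$ group.

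(a) Let $\pi$ be a uniformiser of $F$. The ring $S[1/\pi]=R[1/\pi]\otimes_FL$ is a principal ideal domain, so $\Pic R[1/\pi]=H^1(G,S[1/\pi]^\times)$. The group $U=S^\times/\Oo_L^\times$ is pro-$p$. At a smooth point, $S[1/\pi]^\times/L^\times=U$. At a node $zz'=b$, this quotient is an extension of $z^\Z$, with trivial action, by $U$. By Hilbert 90, $\Pic R[1/\pi]$ is a $p$-group and
$$R[1/\pi]^\times/F^\times=(S[1/\pi]^\times/L^\times)^G .$$
Away from $p$, therefore, $\Cl(R)$ is generated by the branches, modulo the divisors of units of $R[1/\pi]$, and the units coming from $U^G$ can be ignored. A branch on $Y_v$ has multiplicity $m=r_yi_v$.

At a smooth point the only relation comes from $\pi$, and the order is $m$ up to a power of $p$. At a node, let $m,m'$ be the two multiplicities. The image of $R[1/\pi]^\times$ in $z^\Z$ has index a power $j$ of $p$, since $H^1(G,U)$ is a $p$-group. So there is one further generator, of the form $\lambda z^j$ times a unit of $S$, with $\lambda\in L^\times$. The two relations are
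$$(m,m')\quad\text{and}\quad\bigl(m\nu(\lambda),\,m'(\nu(\lambda)+jw_e)\bigr).$$
Their determinant is $jmm'w_e$, which proves (a).

(b) As $i_v=1$, the normal ring $S^{H_v}$ has reduced special fibre over $\Oo_{L^{H_v}}$. Its base change to $\Oo_L$ is then normal, hence equal to $S$. So $S^{H_v}$ is a power series ring, and we may assume that $H_v=1$ and $|I|=r_y$. Now $R\to S^I$ is finite \'etale, so $\Cl(R)$ injects into $\Cl(S^I)$. The latter is killed by $|I|$ because $S$ is factorial. Hence $\delta(R)$ is prime to $p$, and (b) follows from (a).
\end{proof}

\subsection{Totally degenerate curves}

Suppose that all components of $Y$ are rational. By Mumford's uniformisation \cite{Mum}, \cite[\S4.4]{Ber}, the universal cover $\Omega$ of $C_L^{\rm an}$ is the complement in $\Pb^{1,\rm an}_L$ of a compact set of $L$-points, and this embedding is unique up to $\mathrm{PGL}_2(L)$. This includes $\Omega=\Pb^1$ and $\Omega=\mathbb G_m$ in genus $0$ and $1$. Hence the lifts to $\Omega$ of elements of $G$ act by semilinear M\"obius transformations.

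Let $y$ be a vertex or an edge of $\Gamma$, and lift it to the universal covering tree. The stabiliser of the lift maps isomorphically to $G_y$. Its action on $\Pb^1_L$ defines a conic $Q_y$ over $F_y$. Put
$$s(\Yc)=\#\{v\in V/G: Q_v(F_v)=\emptyset\}-\#\{e\in E/G: Q_e(F_e)=\emptyset\}.$$

\begin{proposition}\label{prop:mumford}
If all components of $Y$ are rational, then $\Theta(\Yc,G)=2^{-s(\Yc)}$.
\end{proposition}

\begin{proof}
A lifted vertex $v$ defines a smooth model $\Pc_v$ of $\Pb^1_L$. A lifted edge $e$ with ends $u,v$ defines a model $\Pc_e$ with two components. A conic $Q$ has trivial Jacobian, and $\iota(Q)=\ind Q\in\{1,2\}$. So Proposition \ref{prop:det} gives
$$\Theta(\Pc_v,G_v)=\frac1{\ind Q_v},\qquad
\Theta(\Pc_e,G_e)=\Theta(\Pc_u,G_e)=\Theta(\Pc_v,G_e)=\frac1{\ind Q_e}.$$

The tube of a smooth point of $Y_v$ lifts to an open disc in $\Omega$ bounded by $v$, which is a residue disc of $\Pc_v$. The tube of the node $e$ lifts to the open annulus between $u$ and $v$, which is the tube of the node of $\Pc_e$. The completed local ring at a closed point is the ring of power-bounded functions on its tube. The completed local rings at the generic points agree as well. So all these points have the same factor $\theta$ in $\Yc$ as in $\Pc_v$ or $\Pc_e$.

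Let $\theta_{v,e}$ be the factor of $\Pc_v$ at the point in the direction of $e$, whose stabiliser is $G_e$. Since no edge is reversed,
$$\Theta(\Yc,G)=\prod_{v\in V/G}\Theta(\Pc_v,G_v)\prod_{e\in E/G}\frac{\theta_e}{\theta_{u,e}\theta_{v,e}},$$
and
$$\frac{\theta_e}{\theta_{u,e}\theta_{v,e}}=\frac{\Theta(\Pc_e,G_e)}{\Theta(\Pc_u,G_e)\Theta(\Pc_v,G_e)}=\ind Q_e .\qedhere$$
\end{proof}

\subsection{Capping a branch}

We shall reduce to Proposition \ref{prop:mumford} by replacing components of positive genus with discs. Let $x\in Y_v$ be a rational point. Localise $\hat\Oo_{\Yc,x}$ at the branch of $Y_v$ and complete, and call the result $\Ec$. This discrete valuation ring is the $\pi_L$-adic completion of $\Oo_L((z))$, where $z$ lifts a local parameter, and its residue field is $k_L((z))$. The group $G_x$ acts on it. The extension $\Ec/\Ec^{H_v}$ has ramification index $|H_v|/i_v$, and its residue extension is purely inseparable of degree $i_v$.

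\begin{definition}
A \emph{cap} at $(v,x)$ is a $G_x$-stable subring $\Oo_L\langle t\rangle\subset\Ec$ such that $\bar t^{-1}$ is a uniformiser of $k_L((z))$. It is a formal affine line, and its \emph{weight} is the product of the $\theta_y$ over the $G_x$-orbits of its points, including the generic point.
\end{definition}

\begin{lemma}\label{lem:weak}
If $Y_v\to X_v$ is separable and weakly ramified at $x$, then there is a cap of weight $1/(r_xr'_x)$.
\end{lemma}

\begin{proof}
Since $i_v=1$, we have $\Ec=\Ec^{H_v}\otimes_{\Oo_{L^{H_v}}}\Oo_L$. We may thus assume that $H_v=1$. Then $G_x$ is the Galois group of a weakly ramified extension with top field $k_L((z))$. By \cite[Theorem 1.1]{Koe}, the ideal $\n=zk_L[[z]]$ is free over the group ring, hence cohomologically trivial. It follows that
\begin{equation}\label{eq:van}
H^1(G_x,\n\otimes_{k_L}\ell)=0
\end{equation}
for every $k_L$-line $\ell$ with a semilinear action. Indeed, this can be checked on a $p$-Sylow subgroup, which fixes a non-zero vector of $\ell$.

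By \eqref{eq:van}, the sequence
$$0\to\n\to\n^{-1}/k_L\to\n^{-1}/k_L[[z]]\to0$$
splits equivariantly. This gives $\bar t$ with a simple pole such that $k_L+k_L\bar t$ is stable. So $k_L((z))=k_L[\bar t]\oplus\n$ as $G_x$-modules.

Suppose that a lift $t_n$ of $\bar t$ generates a stable $\Oo_L$-subalgebra of $\Ec/\pi_L^n$. Consider the subalgebras of $\Ec/\pi_L^{n+1}$ generated by lifts of $t_n$. Two lifts $t$ and $t+\pi_L^nf$ generate the same subalgebra exactly when $\bar f\in k_L[\bar t]$. These subalgebras are permuted by $G_x$, and form an equivariant torsor under
$$(\m_L^n/\m_L^{n+1})\otimes\bigl(k_L((z))/k_L[\bar t]\bigr)\,\partial_{\bar t}.$$
This module has the form $\n\otimes\ell$. By \eqref{eq:van} the torsor has a fixed point. Passing to the limit gives a cap.

The generic point of the cap contributes $r_x^{-2}$. The inertia group acts faithfully on the affine line by affine maps, and its $p$-Sylow subgroup acts by translations. If $r_x>r'_x$, the geometric points with non-trivial stabiliser form a single orbit, and their stabilisers have order $r_x/r'_x$. Otherwise there are no such points. By Lemma \ref{lem:tame}(b), the weight is $r_x^{-2}\cdot r_x/r'_x$.
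\end{proof}

\subsection{Ordinary components}

Inseparable components require a different cap, which we build from the multiplicative structure of the formal group of an ordinary abelian variety.

\begin{lemma}\label{lem:ord}
Suppose that all components of $Y$ are ordinary, and that $Y_v$ has positive genus. Then there is a cap of weight $1/(r_xr'_x)$ at every rational point $x\in Y_v$.
\end{lemma}

\begin{proof}
A Galois cover of curves with ordinary source is weakly ramified \cite[Theorem 2]{Nak}. By Lemma \ref{lem:weak}, we may therefore assume that $n=i_v>1$. Write $H=H_v$ and $I_x=I\cap G_x$. Let $\breve L$ be the completed maximal unramified extension of $L$, with normalised valuation $\nu_L$ and ring of integers $\breve\Oo$. Let $\breve\Ec$ be the corresponding branch ring.

\emph{Step 1: multiplicative coordinates.} The formal completion of $\Pic^0$ of $\Yc_{\breve\Oo}$ is an extension of a formal abelian scheme $\Bc$ by a torus, and the special fibre of $\Bc$ is $\prod_u\Jac(Y_u)$ \cite[Chapter 5]{Lut}. By ordinarity, the formal group $\hat\Bc$ is a power of $\hat{\mathbb G}_m$, and characters of its special fibre lift uniquely. Let $M\simeq\Z_p^{g(Y_v)}$ be the group of characters of the factor belonging to $\Jac(Y_v)$. The group $I_x$ acts on $M$, and $H$ acts trivially.

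The tautological point $\xi\in\Yc(\breve\Ec)$ lies in the smooth locus. Subtracting a constant section through the same component gives a point $\beta\in\Bc(\breve\Ec)$. After translation by a point of $\Bc(\breve\Oo)$, its reduction is $[\bar\xi-x]\in\Jac(Y_v)(\bar k[[z]])$. For $\sigma\in I_x$, the difference $\sigma\beta-\beta$ is constant with zero reduction. The local coordinates of $\beta$ reduce into $z\bar k[[z]]$, so power series in them converge $z$-adically modulo each power of $\pi_L$. We may thus define $u_\gamma=\gamma(\beta)\in\breve\Ec^\times$ for $\gamma\in M$. Then
$$u_{\gamma+\gamma'}=u_\gamma u_{\gamma'},\qquad\sigma(u_\gamma)\in\breve\Oo^\times u_{\sigma\gamma},\qquad\bar u_\gamma\in1+z\bar k[[z]].$$
Moreover $d\log\bar u_\gamma$ is the expansion of a regular differential on $Y_v$, which is non-zero if $\gamma\notin pM$.

\emph{Step 2: $Y_v$ has genus one and $r_x=1$.} By Hilbert 90, there is $\lambda\in\breve L^\times$ such that $\lambda u_\gamma$ is $H$-invariant. The class of $\nu_L(\lambda)$ defines a homomorphism $\kappa\colon M\to\Z/|H|$. The value group of $\breve\Ec^H$ is $(|H|/n)\Z$, so $n\kappa=0$.

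Let $\gamma\notin pM$, and let $n'$ be the order of $\kappa(\gamma)$. Then $u_\gamma^{n'}$ is invariant up to a constant unit. So $\bar u_\gamma^{n'}$ lies in the residue field $\bar k((z^n))$ of $\breve\Ec^H$. As $\bar u_\gamma$ is not a $p$-th power, $n'=n$. In particular $\ker\kappa\subset pM$. Since $\kappa$ has cyclic image, $M$ has rank one.

Choose a generator $\gamma$ of $M$ and an invariant element $\zeta=\lambda u_\gamma$ with $\nu_L(\lambda)=|H|/n$. The group $I_x/H$ acts on $M$ by a faithful character $\chi$. If $r_x>1$, then $\sum_\sigma\chi(\sigma)=0$. The norm $\prod_{\sigma\in I_x/H}\sigma(\zeta)$ is then an element of $\breve L^{I_x}$ of valuation $|I_x|/n$. This is impossible, so $I_x=H$ and $r_x=1$.

\emph{Step 3: the cap.} The element $\zeta$ is a uniformiser of $\breve\Ec^H$. The extension $\breve\Ec^H/\Ec^{G_x}$ has ramification index one, and on residue fields it only extends the constants. So there is a uniformiser $\zeta'$ of $\Ec^{G_x}$ such that $\zeta'/\zeta$ reduces to a unit of $\bar k[[z^n]]$.

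Choose $\lambda'\in L$ such that $u=\zeta'/\lambda'$ is a unit with $\bar u(0)=1$. Then $d\log\bar u=d\log\bar u_\gamma$. This differential has no zero, because $Y_v$ has genus one. Hence $\bar u-1$ is a uniformiser. For $\sigma\in G_x$ we have $\sigma u=cu$ with $c\in1+\m_L$. So $t=1/(u-1)$ satisfies
$$\sigma t=\frac{t}{c+(c-1)t}\in\Oo_L\langle t\rangle,$$
and defines a cap.

This cap is the complement of the point $\bar u=1$ in the model $\Pb^1_{\Oo_L}$, with coordinate $u$, of the $F_x$-line with coordinate $\zeta'$. By Proposition \ref{prop:det}, this model has $\Theta=1$. If $\pi$ is a uniformiser of $F_x$, then
$$\Oo_L[u^{\pm1}]^{G_x}=\Oo_{F_x}[\zeta',y^{\pm1}]/(\zeta'^n-\pi y).$$
Indeed, the ring on the right is regular, has the correct fraction field, and $\Oo_L[u^{\pm1}]$ is integral over it. So the point $\bar u=1$ has $\theta=1$, and the cap has weight $1$.
\end{proof}

\subsection{Gluing}

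Assume (i) or (ii) of Theorem \ref{jac}. Choose a finite $G$-stable set of closed points of $Y$ containing the nodes and all points with $r_x\ne1$ or $\theta_x\ne1$. We may assume that these points are rational. Add the rational components of $Y$ to this set, and let $Z$ range over the connected components of the union. An \emph{end} of $Z$ is a pair $(v,x)$ with $Y_v$ of positive genus and $x\in Z\cap Y_v$. Using Lemmas \ref{lem:weak} and \ref{lem:ord}, choose caps of weight $1/(r_xr'_x)$ at all ends, compatibly with $G$.

Let $Y_Z$ be the nodal curve obtained from $Z$ by replacing the branch at each end with a projective line. If $Z$ is a point, $Y_Z$ consists of one or two lines. We lift $Y_Z$ by formal patching \cite{HS}. Let $D\subset Y_Z$ be the finite set of points underlying the ends. Over $Y_Z\setminus D$, take the disjoint union of the caps and of the formal completion of $\Yc$ along $Z\setminus D$. A function on an open set $U$ is a function on $U\setminus D$, together with elements of $\hat\Oo_{\Yc,x}$ for $x\in U\cap D$, which agree in each branch ring.

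For affine $U$, the difference map to the sum of the branch rings is surjective modulo $\pi_L$. So its kernel is a flat lift of $\Oo_{Y_Z}(U)$. By Grothendieck's existence theorem we obtain a projective semistable curve $\Yc_Z$ over $\Oo_L$, with a semilinear action of $G_Z$ that reverses no edge. All its components are rational, and its completed local rings at the points of $Z$ are those of $\Yc$.

\begin{definition}\label{def:s}
Put $s=\sum_Zs(\Yc_Z)$, where $Z$ runs over representatives of the $G$-orbits. If all components of $Y$ are rational, this is $s(\Yc)$.
\end{definition}

\begin{proof}[Proof of Theorem \ref{jac}]
By Proposition \ref{prop:det}, we must compute $\Theta(\Yc,G)/\prod_v\rho_v$. It is a power $p^a$ of $p$ by Lemma \ref{lem:tame}(a). This proves the first assertion.

Now assume (i) or (ii). Proposition \ref{prop:mumford} for $\Yc_Z$ reads
$$\prod_{y\in Z/G_Z}\theta_y=2^{-s(\Yc_Z)}\prod_{\{\text{ends of }Z\}/G_Z}r_xr'_x .$$
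Multiply over the orbits of $Z$, and include the factors $\mu_v^{-2}$ of the components of positive genus. This gives
\begin{equation}\label{eq:final}
\Theta(\Yc,G)=2^{-s}\prod_{v\in V/G,\ g(Y_v)>0}\rho_v .
\end{equation}
In particular $s$ does not depend on the choices made.

If $Y_v$ is rational, then $\rho_v$ is a $p$-adic unit. Indeed, the image of $I\cap G_v$ in $\mathrm{PGL}_2(k_L)$ has a normal $p$-Sylow subgroup. If this subgroup is non-trivial, it fixes one point and acts freely elsewhere. So the numerator and the denominator of $\rho_v$ have the same $p$-part. By \eqref{eq:final}, $a$ is therefore the $p$-adic valuation of $2^{-s}$.
\end{proof}

\begin{example}
Let $p$ be odd, let $L/F$ be ramified of degree $p$, and let $C(F)\neq\emptyset$. Suppose that $Y$ is smooth and ordinary of positive genus, and that $G$ acts on it with exactly $m$ fixed points, all rational. Then $c(J)=p^{2m-2}$. This is the order of the group found by Lorenzini \cite{Lor14}.
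\end{example}

\begin{example}\label{ex:sharp}
Over $\Fb_3((t))$, the elliptic curve $y^2=x^3-x+t^{-2}$ acquires the supersingular reduction $y^2=x^3-x$ over a ramified cubic extension. The group acts by $x\mapsto x+1$, with one fixed point, so $\iota=\Kc=\rho=1$. Tate's algorithm for the integral equation $y^2=x^3-t^4x+t^4$ gives type $\mathrm{IV}^*$ and $c=3$. Thus $a=1$.

Over $F=\Fb_2((t))$, let $L=F(\alpha)$ with $\alpha^2+\alpha=t^{-5}$, and consider the elliptic curves
$$y^2+(\lambda x+1)y=x^3+t^{-5}(\lambda x+1)^2,\qquad\lambda\in\{0,t\}.$$
The substitution $y\mapsto y+\alpha(\lambda x+1)$ shows that both have reduction $y^2+y=x^3$ over $L$, with $G$ acting by $y\mapsto y+1$. They have the integral equations
$$y^2+t^3y=x^3+t\qquad\text{and}\qquad y^2+t^3xy+t^6y=x^3+tx^2+t^7,$$
of types $\mathrm{II}$ and $\mathrm I_n^*$. The first has Tamagawa number $1$ and the second has Tamagawa number $2$ or $4$, over every unramified extension of $F$. So no formula in terms of $L$, the index, and the special fibre with its action holds for all curves.
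\end{example}

\begin{thebibliography}{Lor14}
\small
\bibitem[Ber]{Ber} V. Berkovich, \emph{Spectral theory and analytic geometry over non-Archimedean fields}, AMS, 1990.
\bibitem[BM]{BM} J. Bertin and A. M\'ezard, \emph{D\'eformations formelles des rev\^etements sauvagement ramifi\'es de courbes alg\'ebriques}, Invent. Math. 141 (2000).
\bibitem[Bet]{Bet} L. A. Betts, \emph{Variation of Tamagawa numbers of Jacobians of hyperelliptic curves with semistable reduction}, arXiv:1808.05479.
\bibitem[BL]{BL} S. Bosch and Q. Liu, \emph{Rational points of the group of components of a N\'eron model}, Manuscripta Math. 98 (1999).
\bibitem[BX]{BX} S. Bosch and X. Xarles, \emph{Component groups of N\'eron models via rigid uniformization}, Math. Ann. 306 (1996).
\bibitem[Dok]{Dok} T. Dokchitser, \emph{Tamagawa number formula for Jacobians}, arXiv:2606.06713.
\bibitem[GLL]{GLL} O. Gabber, Q. Liu and D. Lorenzini, \emph{The index of an algebraic variety}, Invent. Math. 192 (2013).
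\bibitem[GM]{GM} M. Groechenig and M. McBreen, \emph{Hypertoric Hitchin systems and Kirchhoff polynomials}, arXiv preprint, January 2020.
\bibitem[Gro]{Gro} B. Gross, \emph{On the motive of a reductive group}, Invent. Math. 130 (1997).
\bibitem[HR]{HR} T. Haines and M. Rapoport, \emph{On parahoric subgroups}, Adv. Math. 219 (2008).
\bibitem[HS]{HS} D. Harbater and K. Stevenson, \emph{Patching and thickening problems}, J. Algebra 212 (1999).
\bibitem[K\"oc]{Koe} B. K\"ock, \emph{Galois structure of Zariski cohomology for weakly ramified covers of curves}, Amer. J. Math. 126 (2004).
\bibitem[Kot]{Kot} R. Kottwitz, \emph{Isocrystals with additional structure II}, Compositio Math. 109 (1997).
\bibitem[Lip]{Lip} J. Lipman, \emph{Rational singularities, with applications to algebraic surfaces and unique factorization}, Publ. Math. IH\'ES 36 (1969).
\bibitem[Lor90]{Lor90} D. Lorenzini, \emph{Groups of components of N\'eron models of Jacobians}, Compositio Math. 73 (1990).
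\bibitem[Lor14]{Lor14} D. Lorenzini, \emph{Wild models of curves}, Algebra Number Theory 8 (2014).
\bibitem[L\"ut]{Lut} W. L\"utkebohmert, \emph{Rigid geometry of curves and their Jacobians}, Springer, 2016.
\bibitem[MZ]{MZ} M. Meyer and D. Zakharov, \emph{Chip-firing on graphs of groups}, arXiv:2307.03348.
\bibitem[Mum]{Mum} D. Mumford, \emph{An analytic construction of degenerating curves over complete local rings}, Compositio Math. 24 (1972).
\bibitem[Nak]{Nak} S. Nakajima, \emph{$p$-ranks and automorphism groups of algebraic curves}, Trans. Amer. Math. Soc. 303 (1987).
\bibitem[OT]{OT} A. Obus and D. Turchetti, \emph{Stabilization indices of potentially Mumford curves}, arXiv:2112.14728.
\bibitem[OW]{OW} A. Obus and S. Wewers, \emph{Explicit resolution of weak wild quotient singularities on arithmetic surfaces}, arXiv:1805.09709.
\bibitem[Sri]{Sri} P. Srinivasan, \emph{Invariants linked to models of curves over discrete valuation rings}, Ph.D. thesis, MIT, 2016.
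\end{thebibliography}

\end{document}
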